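\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\ga}{\mathfrak a}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Intertwining operators and monomial basis]
{Intertwining operators and the monomial basis for the minimal series $M(3,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Miwa attached a commutative current $a(z)$ to the Virasoro
minimal series $M(3,p)$. They proved that its principal subspace is defined by
cubic relations and has a basis of admissible monomials. We give a short proof
of both theorems. Linear independence comes from the $(1,2)$ primary field,
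which commutes with $a(z)$ up to a constant once it is multiplied by a bosonic
vertex operator. Spanning then follows from a dimension count for three point
functions. The proof needs no Virasoro character formula, no Gordon type
filtration and no combinatorial bijection.
\end{abstract}

\maketitle

\section{Introduction}

On the level two vacuum module of $\widehat{\mathfrak{sl}}_2$, the current
$e(z)$ is commutative and satisfies $e(z)^3=0$. The subspace which it creates
from the vacuum is called the principal subspace \cite{FS}. It has a basis of
monomials $e_{-\lambda_1}\cdots e_{-\lambda_n}$, indexed by partitions with
$\lambda_i-\lambda_{i+2}\ge2$.

One can write $e(z)$ as the Ising fermion times a bosonic vertex operator.
Feigin, Jimbo and Miwa \cite{FJM} put the $(2,1)$ field of the minimal series
$M(3,p)$ in place of the fermion. They obtained a commutative current $a(z)$
acting on a vertex operator algebra $V$, and established the following facts
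about its principal subspace $W$.
\begin{enumerate}
\item[(i)] The relations of $W$ are generated by cubic ones.
\item[(ii)] The monomials with $\lambda_i-\lambda_{i+2}\ge p-2$ form a basis
of $W$. Their semi-infinite limits form a basis of $V$.
\end{enumerate}
Their proof relates $p$ to $p-3$ through hypergeometric identities and a
filtration of spaces of symmetric polynomials. This bounds the character of
$W$, and the fermionic formulas of \cite{BMS} show that the bound is attained.
A bijection on partitions then matches the character with the number of
monomials. Later work on Jack polynomials \cite{FJMM} and on bases of the
Virasoro modules \cite{FJMMT,JM} builds on these results. We have not found
another proof of them in the literature.

Here we prove (i) and (ii) directly, for each $p$ separately. We let $a(z)$ act
on all the modules of the minimal series, tensored with Fock spaces. The
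extremal vectors are labelled by pairs of integers $(i,j)$ with
$i\le j\le i+p-2$, and there are two ways to move among them. The first
nonvanishing mode $a_{-i}$ takes $(i,j)$ to $(j,i+p-2)$. The $(1,2)$ field
raises $i$ or $j$ by one, and it preserves every homogeneous relation among the
modes of $a(z)$. These two moves give the linear independence of the monomials
in a few lines. To finish, one only has to count the cubic relations. The one
substantial result we quote is the existence of the $(2,1)$ and $(1,2)$ primary
fields \cite{W}.

The use of intertwining operators to prove linear independence is due, for
affine Lie algebras, to Georgiev \cite{G} and to Capparelli, Lepowsky and Milas
\cite{CLM}. Our induction in Section \ref{sec:ind} follows Primc's version
\cite{P} of their method. The $(1,2)$ field multiplied by a vertex operator is
known as the quasihole operator in the theory of the quantum Hall effect; see
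\cite{MR} for $p=4$ and \cite{SRCB} for $p=5$. That the three point functions
have two generators was found in \cite[Section 3]{FJM}. We reprove the part of
this which we need, without explicit formulas. The Gordon type character
formula and the finitization given in \cite{FJM} are neither used nor reproved
here.

Section \ref{sec:2} fixes the notation and states the theorems. In Section
\ref{sec:3} we construct the operators which commute with $a(z)$. Section
\ref{sec:4} bounds the space of three point functions, and Section \ref{sec:5}
completes the proofs.

\section{The Abelian Current}\label{sec:2}

\subsection{Notation}
Fix an integer $p\ge4$ prime to $3$, and put
\[
k=p-2,\qquad t=p/3,\qquad \beta=\sqrt{k/2}.
\]
Neither $t$ nor $2t$ is an integer. Let $T'(z)=\sum L'_mz^{-m-2}$ be the
Virasoro current of central charge $13-6t-6/t$. For $r=1,2$ and
$1\le s\le p-1$, let $M_{r,s}$ be the irreducible module with highest weight
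vector $\ket{r,s}$ of weight
\[
\Delta_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.
\]
We identify $M_{2,s}$ with $M_{1,p-s}$. Note that $\Delta_{2,1}=k/4$ and that
\begin{equation}\label{null}
L'_{-1}\ket{1,1}=0,\qquad \bigl((L'_{-1})^2-tL'_{-2}\bigr)\ket{2,1}=0.
\end{equation}
Dual spaces are always restricted duals.

We use two cases of the fusion rules of the minimal series \cite{W}.
\emph{Let $1\le s,s'\le p-1$, and suppose that}
\[
\ell=2,\ \ s'=s\pm1\qquad\text{\emph{or}}\qquad \ell=p-1,\ \ s'=p-s.
\]
\emph{Then the intertwining operators of type
$\binom{M_{1,s'}}{M_{1,\ell}\ M_{1,s}}$ form a one-dimensional space.}
Evaluating a nonzero one on $\ket{1,\ell}$ gives the primary field
$\psi_\ell(z)$ from $M_{1,s}$ to $M_{1,s'}$. It satisfies
\begin{equation}\label{prim}
[L'_m,\psi_\ell(z)]=z^m\bigl(z\partial+(m+1)\Delta_{1,\ell}\bigr)\psi_\ell(z).
\end{equation}
By \eqref{prim}, all its matrix elements are determined by the one between
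highest weight vectors. That one is therefore nonzero, and we normalize it by
\begin{equation}\label{norm}
\psi_\ell(z)\ket{1,s}
=z^{\Delta_{1,s'}-\Delta_{1,s}-\Delta_{1,\ell}}\bigl(\ket{1,s'}+O(z)\bigr).
\end{equation}
The $(2,1)$ field is $\psi(z)=\psi_{p-1}(z)$. It maps $M_{1,s}$ to $M_{2,s}$,
and \eqref{null} gives
\begin{equation}\label{bpz}
t^{-1}\partial^2\psi(z)=\sum_{m\le-2}z^{-m-2}L'_m\psi(z)
+\sum_{m\ge-1}z^{-m-2}\psi(z)L'_m.
\end{equation}

Let $\F_\gamma$ be the Fock space of the Heisenberg algebra
$[h_m,h_n]=m\delta_{m+n,0}$, generated by $\ket\gamma$ with
$h_0\ket\gamma=\gamma\ket\gamma$. The vertex operator from $\F_\gamma$ to
$\F_{\gamma+\alpha}$ is
\[
\phi_\alpha(z)=\exp\Bigl(\alpha\sum_{m>0}\frac{h_{-m}}{m}z^m\Bigr)
e^{\alpha Q}z^{\alpha h_0}
\exp\Bigl(-\alpha\sum_{m>0}\frac{h_m}{m}z^{-m}\Bigr),
\]
where $e^{\alpha Q}$ sends $\ket\gamma$ to $\ket{\gamma+\alpha}$ and commutes
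with $h_m$ for $m\ne0$. We put $L''_m=\frac12\sum_n{:}h_nh_{m-n}{:}$ and
$L_m=L'_m+L''_m$. Each $M_{r,s}\otimes\F_\gamma$ is an irreducible highest
weight module over the algebra generated by the $L_m$ and $h_m$. A product
$b(z)=\psi_\ell(z)\phi_\alpha(z)$ satisfies
\begin{equation}\label{ward}
\begin{aligned}
{}[h_m,b(z)]&=\alpha z^mb(z),\\
[L_m,b(z)]&=z^m\bigl(z\partial+(m+1)(\Delta_{1,\ell}+\alpha^2/2)\bigr)b(z).
\end{aligned}
\end{equation}

\subsection{Principal subspace}
Following \cite{FJM}, let $V=\bigoplus_{n\in\Z}V_n$, where
$V_n=M_{r,1}\otimes\F_{n\beta}$ with $r=1$ for even $n$ and $r=2$ for odd $n$.
Write $v_n=\ket{r,1}\otimes\ket{n\beta}$. The current
\[
a(z)=\psi(z)\phi_\beta(z)=\sum_{m\in\Z}a_mz^{-m-1}
\]
acts on $V$. Its modes commute, as will be seen in Proposition \ref{prop:comm}.
The principal subspace is
\[
W=\C[a_{-1},a_{-2},\dots]v_0\simeq A/\ga,\qquad A=\C[\xi_{-1},\xi_{-2},\dots],
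\]
where $\xi_{-m}$ acts as $a_{-m}$ and $\ga$ is the annihilator of $v_0$.

Give $\xi_{-m}$ the bidegree $(m,1)$, and write $A=\bigoplus A_{d,n}$ and
$A_n=\bigoplus_dA_{d,n}$. The ideal $\ga$ is bigraded, because $V$ is graded by
$L_0$ and $h_0$. We use the same subscripts for $\ga$ and $W$. The symbol $\ch$
denotes the generating function of dimensions with respect to the degree $d$,
and inequalities between such series are meant coefficientwise.

\subsection{Main results}
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge1)$ put
$\xi_\lambda=\xi_{-\lambda_1}\cdots\xi_{-\lambda_n}$. We call $\lambda$ and
$\xi_\lambda$ \emph{admissible} if
\[
\lambda_i-\lambda_{i+2}\ge k\qquad(1\le i\le n-2).
\]
The following are Theorems 2.6 and 2.8 of \cite{FJM}.

\begin{thm}\label{thm1}
We have $\ga=A\,\ga_3$.
\end{thm}

\begin{thm}\label{thm2}
The vectors $a_{-\lambda_1}\cdots a_{-\lambda_n}v_0$, with $n\ge0$ and
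$\lambda$ admissible, form a basis of $W$.
\end{thm}

Both are proved in Section \ref{sec:proof}. The semi-infinite basis of $V$ is
deduced in Section \ref{sec:semi}.

\section{Intertwining Operators}\label{sec:3}

\subsection{Extremal vectors}
A \emph{label} is a pair of integers $\sigma=(i,j)$ with $i\le j\le i+k$.
To it we attach
\[
H_\sigma=M_{1,s}\otimes\F_\gamma,\quad u_\sigma=\ket{1,s}\otimes\ket\gamma,
\qquad s=j-i+1,\quad \gamma=\frac{i+j-2}{2\beta}.
\]
The pair $\widehat\sigma=(j,i+k)$ is again a label, and $a(z)$ maps $H_\sigma$
to $H_{\widehat\sigma}$. Since
\[
\Delta_{2,s}-\Delta_{1,s}-\Delta_{2,1}+\beta\gamma
=\frac{1-s}2+\frac{i+j-2}2=i-1,
\]
only integral powers of $z$ occur in $a(z)$, and \eqref{norm} gives
\begin{equation}\label{ext}
a_{-m}u_\sigma=0\quad(m<i),\qquad a_{-i}u_\sigma=u_{\widehat\sigma}.
\end{equation}
Each $V_n$ is one of the spaces $H_\sigma$, and $v_0=u_{(1,1)}$.

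A \emph{step} $\sigma\to\sigma'$ is a pair of labels such that
$\sigma'=(i',j')$ is one of
\begin{equation}\label{steps}
(i+1,j),\qquad (i,j+1),\qquad \widehat\sigma.
\end{equation}
Put $s'=j'-i'+1$ and $\ell=1+(i'-i)+(j'-j)$. In the three cases, $(\ell,s')$
equals $(2,s-1)$, $(2,s+1)$ and $(p-1,p-s)$. So each step has a field
\[
b(w)=\psi_\ell(w)\,\phi_{(\ell-1)/(2\beta)}(w)
\quad\text{from $H_\sigma$ to $H_{\sigma'}$}.
\]
By \eqref{norm}, the coefficient of the lowest power of $w$ in $b(w)u_\sigma$
is $u_{\sigma'}$. In the third case $b(w)$ is $a(w)$ itself. If
$\sigma\to\sigma'$ is a step, then $\widehat\sigma\to\widehat{\sigma'}$ is a
step with the same $\ell$.

\subsection{Commutation relation}

\begin{prop}\label{prop:comm}
For each step $\sigma\to\sigma'$ there is a constant $C\ne0$ such that
\[
a(z)\,b(w)=C\,b(w)\,a(z)
\]
as formal series of operators from $H_\sigma$ to $H_{\widehat{\sigma'}}$. Here
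$b(w)$ belongs to $\sigma\to\sigma'$ on the left and to
$\widehat\sigma\to\widehat{\sigma'}$ on the right. If $\sigma'=\widehat\sigma$,
then $C=1$. In particular the modes $a_m$ commute.
\end{prop}

\begin{proof}
Let $G_1(z,w)$ and $G_2(z,w)$ be the matrix elements of $a(z)b(w)$ and
$b(w)a(z)$ between the highest weight vectors. By \eqref{ward}, the two
products have the same commutation relations with all $L_m$ and $h_m$. Hence
any other matrix element is obtained from $G_1$, respectively $G_2$, by one and
the same differential operator with Laurent polynomial coefficients. It is
therefore enough to show that $G_1=CG_2$. Both series are homogeneous of the
same degree, so we may compare them at $w=1$. Both are nonzero: by
\eqref{norm}, they contain the terms $z^{i'-1}$ and $z^{i-1}$ respectively.

Up to a constant, each $G$ equals $z^{\beta\gamma}(z-1)^{(\ell-1)/2}F$ at
$w=1$, where $F$ is
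\[
\bra{2,s'}\psi(z)\psi_\ell(w)\ket{1,s}\qquad\text{or}\qquad
\bra{2,s'}\psi_\ell(w)\psi(z)\ket{1,s}.
\]
Functions of $z$ are expanded at $z=\infty$ in the first case and at $z=0$ in
the second. In both cases \eqref{bpz} and \eqref{prim} give the equation of
\cite{BPZ},
\[
\frac1t\,\partial_z^2F=\Bigl(\frac{\Delta_{1,s}}{z^2}
+\frac{\Delta_{1,\ell}}{(z-w)^2}+\frac{1}{z-w}\partial_w
-\frac1z(\partial_z+\partial_w)\Bigr)F.
\]
The series $F$ is homogeneous of degree
$\delta=\Delta_{2,s'}-\Delta_{1,s}-\Delta_{1,\ell}-\Delta_{2,1}$. Eliminating
$\partial_w$ and setting $w=1$, we get
\[
\frac1tF''+\Bigl(\frac1z+\frac1{z-1}\Bigr)F'
-\Bigl(\frac{\Delta_{1,s}}{z^2}+\frac{\Delta_{1,\ell}}{(z-1)^2}
+\frac{\delta}{z(z-1)}\Bigr)F=0.
\]
This equation is Fuchsian with singular points $0,1,\infty$. Its indicial
equations and exponents are as follows, with the convention $F\sim z^\rho$ at
infinity:
\[
\renewcommand{\arraystretch}{1.3}
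\begin{array}{cll}
0:&\rho(\rho-1+t)=t\Delta_{1,s},&\rho=\frac{1-s}2,\ \frac{1+s}2-t;\\
1:&\rho(\rho-1+t)=t\Delta_{1,\ell},&\rho=\frac{1-\ell}2,\ \frac{1+\ell}2-t;\\
\infty:&\rho(\rho-1+2t)=t(\Delta_{2,s'}-\Delta_{2,1}),\quad
&\rho=\frac{1-s'}2,\ \frac{1+s'}2-2t.
\end{array}
\]
Consider $g=z^{1-i}G(z,1)=\sum_{n\in\Z}g_nz^n$, which is a constant multiple of
$z^{(s-1)/2}(z-1)^{(\ell-1)/2}F$. Put
\[
\nu=\frac{s-s'+\ell-1}2=i'-i\in\Z_{\ge0}.
\]
The equation for $g$ has exponents $\{0,s-t\}$ at $0$, $\{0,\ell-t\}$ at $1$,
and $\{\nu,\nu+s'-2t\}$ at $\infty$. So it is the hypergeometric equation with
these exponents. In terms of coefficients it reads
\[
n\,(n-s+t)\,g_n=(n-1-\nu)\,(n-1-\nu-s'+2t)\,g_{n-1}\qquad(n\in\Z).
\]
The factors containing $t$ never vanish. Taking $n=0,-1,\dots$ shows that
$g_n=0$ for $n<0$. Taking $n=1,2,\dots$ shows that $g$ is determined by $g_0$
and that $g_n=0$ for $n>\nu$. Thus $G_1$ and $G_2$ are proportional Laurent
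polynomials in $z$.

If $\sigma'=\widehat\sigma$, then $G_2(z,w)=G_1(w,z)$. The order of vanishing
of the polynomial $g$ at $z=1$ is one of the exponents there. Since
$\ell-t\notin\Z$, this order is zero. Hence $G_1(1,1)\ne0$, which forces $C=1$.
\end{proof}

\subsection{Comparison of annihilators}

\begin{cor}\label{cor:ann}
Let $\sigma=(i,j)$ and $\sigma'=(i',j')$ be labels with $i\le i'$ and
$j\le j'$. If $f\in A_n$ and $fu_\sigma=0$, then $fu_{\sigma'}=0$.
\end{cor}

\begin{proof}
Suppose first that $\sigma\to\sigma'$ is a step. Apply Proposition
\ref{prop:comm} $n$ times to each monomial of $f$. The resulting constant $C'$
is the same for all the monomials, so
\[
f\,b(w)u_\sigma=C'\,b(w)fu_\sigma=0.
\]
The lowest coefficient in $w$ gives $fu_{\sigma'}=0$.

In general $\sigma'$ is reached from $\sigma$ by steps of the first two kinds
in \eqref{steps}. Indeed, let $\sigma\ne\sigma'$. If $i<\min(i',j)$, raise $i$.
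Otherwise $i=i'$ or $i=j$. In either case $j<j'$ and $j<i+k$, so we may
raise $j$.
\end{proof}

\section{Three Point Functions}\label{sec:4}

\subsection{Functional model}
For $n\ge1$ and $\theta\in V_n^*$, put
\[
f_\theta(x_1,\dots,x_n)=\theta\bigl(a(x_1)\cdots a(x_n)v_0\bigr).
\]
This is a symmetric polynomial, by Proposition \ref{prop:comm} and \eqref{ext}.
It vanishes exactly when $\theta$ vanishes on $W_n$. Hence, as in \cite{FS},
the space $I_n$ of all the $f_\theta$ is dual to $W_n$, and
$\ch W_n=q^n\ch I_n$.

Put $P_m=\sum_jx_j^m$ and $l_m=\sum_jx_j^{m+1}\partial/\partial x_j$. By
\eqref{ward},
\begin{equation}\label{wh}
f_{\theta h_m}=\beta P_mf_\theta\qquad(m>0).
\end{equation}
If $\theta$ has the form $\theta'\otimes\bra{n\beta}$, then
\[
f_\theta=\theta'\bigl(\psi(x_1)\cdots\psi(x_n)\ket{1,1}\bigr)
\prod_{i<j}(x_i-x_j)^{k/2}.
\]
For such $\theta$ and for $m\ge-1$, \eqref{prim} gives
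\begin{equation}\label{wl}
\begin{gathered}
f_{\theta L'_m}=(l_m+R_m)f_\theta,\\
R_m=\frac k4(m+1)P_m-\frac k2\sum_{i<j}\frac{x_i^{m+1}-x_j^{m+1}}{x_i-x_j}.
\end{gathered}
\end{equation}
The $R_m$ are symmetric polynomials, and $R_{-1}=0$.

\subsection{Counting cubic relations}
We write $(q)_3=(1-q)(1-q^2)(1-q^3)$.

\begin{prop}\label{prop:three}
We have
\begin{equation}\label{cubic}
\ch\ga_3\ \ge\ q^3\,\frac{(1-q^k)(1-q^{k+1})}{(q)_3}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda=\C[e_1,e_2,e_3]$ be the ring of symmetric polynomials in
$x_1,x_2,x_3$, where the $e_i$ are the elementary ones. Let $\varphi=f_\theta$
for $\theta=\bra{2,1}\otimes\bra{3\beta}$. By \eqref{ext} we have
$a_{-1-k}a_{-1}^2v_0=v_3$, so $\varphi\ne0$. The covector $\bra{2,1}$ is
annihilated by $L'_{-1}$, by $L'_0-k/4$ and by $(L'_1)^2-tL'_2$. Since
$R_0=-3k/4$, \eqref{wl} yields
\begin{equation}\label{phi}
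l_{-1}\varphi=0,\qquad l_0\varphi=k\varphi,\qquad
(l_1+R_1)^2\varphi=t\,(l_2+R_2)\varphi.
\end{equation}

We claim that the ideal $J=\Lambda\varphi+\Lambda\,l_1\varphi$ is stable under
all the derivations $l_m$ with $m\ge-1$. Because
$x_j^3=e_1x_j^2-e_2x_j+e_3$, each $l_m$ is a $\Lambda$-linear combination of
$l_{-1},l_0,l_1$. Hence $l_m\varphi\in J$ for all $m\ge-1$, and it remains to
apply $l_{-1},l_0,l_1$ to $l_1\varphi$. We have $l_{-1}l_1\varphi=2k\varphi$
and $l_0l_1\varphi=(k+1)l_1\varphi$. The last equation in \eqref{phi} shows
that $l_1^2\varphi\in J$. This proves the claim.

The space $V_3^*$ is spanned by the covectors obtained from $\theta$ by
applying first some $L'_m$ and then some $h_m$, all with $m>0$. So \eqref{wl},
\eqref{wh} and the claim give $I_3\subset J$. The generators of $J$ have
degrees $k$ and $k+1$. Their relations contain the free $\Lambda$-module
generated by $(l_1\varphi,-\varphi)$, which has degree $2k+1$. Therefore
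\[
\ch W_3\le q^3\ch J\le q^3\,\frac{q^k+q^{k+1}-q^{2k+1}}{(q)_3}.
\]
Subtracting this from $\ch A_3=q^3/(q)_3$ gives \eqref{cubic}.
\end{proof}

\section{Monomial Basis}\label{sec:5}

\subsection{Linear independence}\label{sec:ind}
Order the monomials of $A_n$ by reading their parts from the smallest one:
$\xi_\mu\prec\xi_\lambda$ if $(\mu_n,\dots,\mu_1)$ precedes
$(\lambda_n,\dots,\lambda_1)$ lexicographically. Equivalently, the least
integer whose multiplicities in $\mu$ and $\lambda$ differ occurs more often in
$\mu$. The second description shows that the order is preserved under
multiplication by a monomial. The \emph{leading monomial} of a nonzero
$f\in A_n$ is the largest monomial occurring in $f$.

\begin{prop}\label{prop:ind}
Let $\sigma=(i,j)$ be a label, and let $f\in A_n$ have an admissible leading
monomial $\xi_\lambda$. Suppose that $\lambda_n\ge i$ and $\lambda_{n-1}\ge j$,
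where conditions on missing parts are void. Then $fu_\sigma\ne0$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $i'=\lambda_n$ and
$j'=\max(j,i')$. Then $\sigma'=(i',j')$ is a label with $i'\ge i$ and
$j'\ge j$. By Corollary \ref{cor:ann} it suffices to show that
$fu_{\sigma'}\ne0$.

Every monomial $\xi_\mu$ of $f$ has $\mu_n\le i'$. Collect those with
$\mu_n=i'$ into $\bar f\,\xi_{-i'}$. The others annihilate $u_{\sigma'}$ by
\eqref{ext}, so
\[
fu_{\sigma'}=\bar f\,u_{(j',\,i'+k)}.
\]
The leading monomial of $\bar f$ is given by $(\lambda_1,\dots,\lambda_{n-1})$.
This partition is admissible, and it satisfies $\lambda_{n-1}\ge j'$ and
$\lambda_{n-2}\ge\lambda_n+k=i'+k$. By the induction hypothesis the right hand
side is nonzero.
\end{proof}

Taking $\sigma=(1,1)$, we see that \emph{no nonzero element of $\ga_n$ has an
admissible leading monomial}. In particular, the admissible monomials are
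linearly independent modulo $\ga$.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}
A partition $(\lambda_1,\lambda_2,\lambda_3)$ is non-admissible exactly when
$(\lambda_1-\lambda_3,\lambda_2-\lambda_3)$ fits in a $2\times(k-1)$ rectangle.
So the non-admissible cubic monomials have the generating function
\[
\frac{q^3}{1-q^3}\cdot\frac{(1-q^k)(1-q^{k+1})}{(1-q)(1-q^2)},
\]
which is the right hand side of \eqref{cubic}.

The nonzero elements of $\ga_{d,3}$ have $\dim\ga_{d,3}$ distinct leading
monomials. All of these are non-admissible, by Proposition \ref{prop:ind}. By
Proposition \ref{prop:three}, they are at least as numerous as the
non-admissible monomials in $A_{d,3}$. Hence \eqref{cubic} is an equality, and
every non-admissible cubic monomial is the leading monomial of an element of
some $\ga_{d,3}$.

Any non-admissible monomial in $A_{d,n}$ is divisible by a non-admissible cubic
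one. Modulo $A\,\ga_3$ it is therefore a linear combination of smaller
monomials in $A_{d,n}$. Since $A_{d,n}$ is finite-dimensional, the admissible
monomials span $A/A\,\ga_3$. Their images under the surjection
$A/A\,\ga_3\to A/\ga\simeq W$ are linearly independent. So this surjection is
an isomorphism, and the admissible monomials form a basis of $W$. \qed

\subsection{Semi-infinite basis}\label{sec:semi}
For completeness we pass from $W$ to $V$, by the argument of
\cite[Sections 2.3, 2.4]{FJM}. Consider the sequences $(\alpha_j)_{j\in\Z}$ of
non-negative integers such that
\begin{enumerate}
\item[(a)] $\alpha_j+\alpha_{j+1}+\dots+\alpha_{j+k-1}\le2$ for all $j$;
\item[(b)] $\alpha_j=0$ for $j\ll0$;
\item[(c)] for $j\gg0$, $\alpha_j=2$ if $j\equiv-1\bmod k$, and $\alpha_j=0$
otherwise.
\end{enumerate}
By \eqref{ext} we have $v_{-2N+2}=a_{Nk-1}^2v_{-2N}$. So the vector
$\prod_{j<Nk}a_j^{\alpha_j}\,v_{-2N}$ does not depend on $N$ once $N$ is large.

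\begin{cor}
These vectors form a basis of $V$.
\end{cor}

\begin{proof}
The operator $\tau=e^{2\beta Q}$ satisfies $\tau v_n=v_{n+2}$ and
$\tau a_m\tau^{-1}=a_{m-k}$. Applying Theorem \ref{thm2} to the increasing
sequence of spaces $\tau^{-N}W$, we see that our vectors form a basis of their
union $U$. This union contains every $v_n$ and is stable under all the $a_m$.
It remains to show that $U$ is stable under all $h_m$ and $L_m$.

By \eqref{ward}, such an operator preserves $U$ as soon as it maps every
$v_{2N}$ into $U$. This is clear for $m\ge0$. For negative $m$ we use
\[
a(z)a(w)v_{2N-2}=(zw)^{(N-1)k}\,Y(z,w)\otimes E(z)E(w)\ket{2N\beta},
\]
where
\[
Y(z,w)=(z-w)^{k/2}\psi(z)\psi(w)\ket{1,1},\qquad
E(z)=\exp\Bigl(\beta\sum_{m>0}\frac{h_{-m}}mz^m\Bigr).
\]
We have $\bra{1,1}Y=1$, and the other matrix elements of $Y$ are given by
\eqref{wl} with $n=2$. In that case $R_m$ vanishes on the diagonal $z=w$ and
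$l_m$ is tangent to it. Hence $Y(z,z)=\ket{1,1}$, and the coefficients of
$E(z)^2v_{2N}$ lie in $U$. By induction on $m$, every $h_{-m}$ preserves $U$.

It follows that the coefficients of $Y(z,w)\otimes\ket{2N\beta}$ lie in $U$.
Now $\bra{1,1}L'_2Y=R_2=\frac k4(z-w)^2\ne0$, and the degree two part of
$M_{1,1}$ is spanned by $L'_{-2}\ket{1,1}$. So $L'_{-2}v_{2N}\in U$. Since also
$L'_{-1}v_{2N}=0$, the operators $L_{-1}$ and $L_{-2}$ preserve $U$. They
generate all the $L_m$ with $m<0$.
\end{proof}

\end{document}
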